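\documentclass[preprint,11pt]{elsarticle}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ahat}{\widehat A}
\newcommand{\ii}{\mathrm i}

\begin{document}
\begin{frontmatter}
\title{A short proof of log-concavity for alternating Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The alternating Eulerian polynomials record the distribution of
Chebikin's alternating descents.
Lin, Ma, Wang and Wang conjectured that their coefficients are
log-concave, and Wang and Zheng recently gave a computer-assisted proof.
We give a short proof that can be checked by hand.
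Its main ingredient is a log-concavity criterion for products of
factors $1+ct+t^2$, in which only the largest parameter $c$ and the
coefficient of $t^2$ have to be estimated.
The argument covers every order $n\ge11$, and the smaller orders are
read from a table.
\end{abstract}
\begin{keyword}
alternating Eulerian polynomial \sep log-concavity \sep
reciprocal quadratic factors \sep tangent derivative polynomial
\MSC[2020] 05A20\sep 05A05\sep 26C10
\end{keyword}
\end{frontmatter}

\section{Introduction}
Write $\mathfrak S_n$ for the symmetric group on $\{1,2,\ldots,n\}$.
Following Chebikin~\cite{Chebikin2008}, we say that
$\sigma=\sigma_1\cdots\sigma_n\in\mathfrak S_n$ has an
\emph{alternating descent} at a position $i<n$ if either $i$ is odd and
$\sigma_i>\sigma_{i+1}$, or $i$ is even and $\sigma_i<\sigma_{i+1}$.
If $a_{n,k}$ is the number of elements of $\mathfrak S_n$ having
$k$ alternating descents, then
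\[
\Ahat_n(t)=\sum_{k=0}^{n-1}a_{n,k}t^k
\]
is the $n$th \emph{alternating Eulerian polynomial}.
Complementing the values of a permutation shows that
\begin{equation}\label{eq:symmetry}
a_{n,k}=a_{n,n-1-k}.
\end{equation}

Ma and Yeh~\cite{MaYeh2016} expressed $\Ahat_n(t)$ through the
derivatives of the tangent function and located its zeros on the unit
circle; see also Chow~\cite{Chow2024}.
Lin, Ma, Wang and Wang~\cite{LinMaWangWang2022} showed that its
coefficients are unimodal.

For a polynomial $f(t)=\sum_k a_kt^k$ with nonnegative coefficients, put
\[
\Delta_k(f)=a_k^2-a_{k-1}a_{k+1}.
\]
We call $f$, or its coefficient sequence, \emph{log-concave} if
$\Delta_k(f)\ge0$ for all $k$.
Throughout, coefficients and binomial coefficients with an index out of
range are zero.

We need two published identities.
Both are conveniently stated in terms of
\[
B_n(t)=(1+t^2)\Ahat_n(t)=\sum_{k=0}^{n+1}b_{n,k}t^k,
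\qquad b_{n,k}=a_{n,k}+a_{n,k-2}.
\]

\begin{lemma}[\cite{MaYeh2016}]\label{lem:tangent}
Define the polynomial $T_n$ by
$\frac{d^n}{d\theta^n}\tan\theta=T_n(\tan\theta)$.
For $n\ge1$,
\begin{equation}\label{eq:tangent}
2^nB_n(t)=(1-t)^{n+1}\,T_n\left(\frac{1+t}{1-t}\right).
\end{equation}
\end{lemma}

\begin{lemma}[{\cite[Theorem~2.1]{LinMaWangWang2022}}]\label{lem:recurrence}
For $n\ge1$ and $0\le k\le n$,
\begin{equation}\label{eq:recurrence}
2a_{n+1,k}=(k+1)b_{n,k+1}+(n+1-k)b_{n,k}.
\end{equation}
\end{lemma}

The following statement was conjectured
in~\cite[Conjecture~5.1]{LinMaWangWang2022} and first proved by
Wang and Zheng~\cite[Theorem~1.3]{WangZheng2026}.

\begin{theorem}\label{thm:main}
The polynomial $\Ahat_n(t)$ is log-concave for all $n\ge1$.
\end{theorem}

Wang and Zheng split $\Ahat_n(t)$ into factors $1+ct+t^2$,
show that a positive proportion of them have $c>3/2$, and arrange
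the factors in blocks of at most $81$.
They reduce the log-concavity of a block to $29\,637$ inequalities,
and the orders $n\le220$ require $11\,990$ more.
Both lists are verified by computer.

We start from the same factorization but treat the product as a whole.
Proposition~\ref{prop:criterion} shows that $\prod_{i=1}^m(1+c_it+t^2)$,
with $m\ge2$ and $2\ge c_1\ge\cdots\ge c_m\ge0$, is log-concave as soon as
\[
c_1^2\ge2
\qquad\text{and}\qquad
c_1^2+\sum_{i<j}c_ic_j\ge m.
\]
Thus we need to locate just one zero and to estimate just one coefficient.
No blocks are formed, and the only orders checked directly are $n\le10$.

Section~\ref{sec:factor} recalls the factorization and gives the two
estimates.
The criterion is proved in Section~\ref{sec:criterion}, and
Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:proof}.

\section{Factorization and parameter estimates}\label{sec:factor}

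In this section $n$ is odd, and we write $N=n+1=2M$.
The factorization below is due to Ma and Yeh~\cite{MaYeh2016}, and the
description of the zeros of $T_n$ on which it rests is
in Hetyei~\cite[Corollary~8.7]{Hetyei2008}.
We include the short argument.

\begin{proposition}\label{prop:factor}
The zeros of $T_n$ are $\pm\ii\tau_1,\ldots,\pm\ii\tau_M$, where
$0<\tau_1<\cdots<\tau_M=1$, and
\begin{equation}\label{eq:factor}
B_n(t)=b_{n,0}\prod_{j=1}^{M}(1+c_jt+t^2),
\qquad c_j=\frac{2(1-\tau_j^2)}{1+\tau_j^2}.
\end{equation}
In particular, $b_{n,0}>0$ and $2>c_1>\cdots>c_M=0$, and
$\Ahat_n(t)$ is obtained by deleting the last factor.
\end{proposition}

\begin{proof}
We have $T_1(z)=1+z^2$ and $T_{r+1}(z)=(1+z^2)T_r'(z)$.
Induction on $r$, with Rolle's theorem applied along the imaginary axis,
shows that $T_r$ has degree $r+1$ and has $r+1$ simple zeros on the
segment $[-\ii,\ii]$, including both endpoints.
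Since $n$ is odd, $T_n$ is even, and so
$T_n(z)=n!\prod_{j=1}^M(z^2+\tau_j^2)$ with $\tau_j$ as stated.
Now apply~\eqref{eq:tangent} and the identity
$(1+t)^2+\tau_j^2(1-t)^2=(1+\tau_j^2)(1+c_jt+t^2)$.
\end{proof}

Both of our estimates come from the classical partial fraction expansion
\begin{equation}\label{eq:poles}
T_n(\tan\theta)
=n!\sum_{j\in\mathbb Z}\Bigl(\frac\pi2+j\pi-\theta\Bigr)^{-N},
\end{equation}
which converges locally uniformly away from the poles.
The idea of locating zeros by means of the two nearest poles,
used in Step~1 below, is taken from~\cite[Lemma~2.2]{WangZheng2026}.

\begin{lemma}\label{lem:estimates}
For odd $n\ge11$, the parameters in~\eqref{eq:factor} satisfy
\[
c_1^2>3
\qquad\text{and}\qquad
\sum_{i<j}c_ic_j>M-3.
\]
\end{lemma}

\begin{proof}
Note that $N$ is even and $N\ge12$.

\medskip
\noindent\textbf{Step 1. The largest parameter.}
Take $\theta=\ii\xi$ with $\xi$ real in~\eqref{eq:poles}.
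Pairing opposite poles gives
\begin{equation}\label{eq:imaginary}
\frac{T_n(\ii\tanh\xi)}{2\,n!}
=\sum_{j\ge0}\operatorname{Re}\Bigl(\frac\pi2+j\pi-\ii\xi\Bigr)^{-N}.
\end{equation}
This is positive at $\xi=0$.
Now let $\xi=3/N\le1/4$ and $u=2\xi/\pi<1/6$.
Since $Nu=6/\pi$ and $u-u^3/3<\arctan u<u$, the angle $N\arctan u$
lies between $1.8$ and $2$, so its cosine is less than $-1/5$.
Also $|\pi/2-\ii\xi|<2$.
The term $j=0$ of~\eqref{eq:imaginary} is therefore less than $-2^{-N}/5$.
The other terms add up to at most
\[
\sum_{j\ge1}(3j)^{-N}<2\cdot3^{-N}<2^{-N}/5.
\]
Hence~\eqref{eq:imaginary} vanishes for some $\xi\in(0,1/4)$.
It follows that $\tau_1<1/4$, so $c_1>30/17>\sqrt3$.

\medskip
\noindent\textbf{Step 2. The coefficient of $t^2$.}
Take $\theta=\pi/4+\arctan t$, so that $\tan\theta=(1+t)/(1-t)$.
For $t$ near $0$, equations~\eqref{eq:tangent} and~\eqref{eq:poles} give
\[
B_n(t)=\frac{n!}{2^n}\sum_{j\in\mathbb Z}\lambda_j^N
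\left(\frac{1-t}{1-\lambda_j\arctan t}\right)^{N},
\qquad \lambda_j=\frac4{(4j+1)\pi}.
\]
We have
$(1-t)/(1-\lambda\arctan t)=1+(\lambda-1)t+\lambda(\lambda-1)t^2+O(t^3)$.
Thus $b_{n,2}/b_{n,0}$ is an average, with positive weights
$\lambda_j^N$, of the numbers $\varphi(\lambda_j)$, where
\[
\varphi(\lambda)=N\lambda(\lambda-1)+\binom N2(\lambda-1)^2.
\]
Each of these numbers exceeds $N-3$.
Indeed, $\lambda_0=4/\pi>14/11$, so
\[
\varphi(\lambda_0)>\varphi\Bigl(\frac{14}{11}\Bigr)
=N-3+\frac{(N-12)(9N-59)+18}{242}>N-3.
\]
For $j\ne0$ we have $|\lambda_j|<1/2$, so
\[
\varphi(\lambda_j)>-\frac N4+\frac{N(N-1)}8=\frac{N(N-3)}8>N-3.
\]
By~\eqref{eq:factor}, we conclude that
$M+\sum_{i<j}c_ic_j=b_{n,2}/b_{n,0}>2M-3$.
\end{proof}

\section{Log-concavity of products of quadratic factors}
\label{sec:criterion}

We study $f(t)$ through the product $f(x)f(y)$.
This is the two-variable case of the Schur-positivity approach to
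log-concavity (see, e.g., Li, Li, Yang and Zhang~\cite{LiLiYangZhang2025}),
but no theory of symmetric functions will be needed.
For a polynomial $F(x,y)$ and $k\in\mathbb Z$, define
\[
\delta_k(F)=[x^ky^k]F-[x^{k+1}y^{k-1}]F=[x^{k+1}y^k]\bigl((x-y)F\bigr).
\]
Then $\delta_k$ is linear, and $\delta_k\bigl(f(x)f(y)\bigr)=\Delta_k(f)$.
Put
\[
P=(1+x^2)(1+y^2),\qquad S=(x+y)(1+xy),\qquad W=xy,
\]
so that
\begin{equation}\label{eq:PSW}
(1+cx+x^2)(1+cy+y^2)=P+cS+c^2W.
\end{equation}
Directly from the definition, $\delta_k(WF)=\delta_{k-1}(F)$ and
\begin{equation}\label{eq:powers}
\delta_{2j}(P^s)=\binom sj^2,
\qquad
\delta_{2j+1}(P^s)=-\binom sj\binom s{j+1}.
\end{equation}
The first lemma says that a single factor $S$ removes the negative values
in~\eqref{eq:powers}.

\begin{lemma}\label{lem:positive}
For integers $r\ge1$ and $s,\ell\ge0$, we have
$\delta_k(S^rP^sW^\ell)\ge0$ for all $k$.
\end{lemma}

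\begin{proof}
Let $\mathcal C$ be the set of antisymmetric polynomials
$\sum g_{i,j}x^iy^j$ such that $g_{i,j}\ge0$ whenever $i>j$.
It is closed under addition and under multiplication by $xy$.
It is also closed under multiplication by $x+y$, because $g_{j,j}=0$
and hence $g_{i-1,j}+g_{i,j-1}\ge0$ for $i>j$.
The polynomial $(x^2-y^2)P^s$ involves only even powers, and its
coefficient of $x^{2i}y^{2j}$ is
\[
\binom s{i-1}\binom sj-\binom si\binom s{j-1}
=\frac{i-j}{s+1}\binom{s+1}i\binom{s+1}j.
\]
So it belongs to $\mathcal C$, and therefore so does
\[
(x-y)S^rP^sW^\ell=(x^2-y^2)P^s\,(x+y)^{r-1}(1+xy)^r(xy)^\ell.
\]
In particular, the coefficient of $x^{k+1}y^k$ is nonnegative.
\end{proof}

The terms free of $S$ will be offset by terms containing $S^2$,
as in the next lemma.

\begin{lemma}\label{lem:offset}
Let $m\ge2$ be an integer, and let $2\le\alpha\le4$, $0\le\beta\le4$
and $K\ge0$ satisfy $\alpha+K\ge m$.
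Then
\[
H_m=P^{m-2}\bigl((P+\alpha W)(P+\beta W)+KS^2\bigr)
\]
satisfies $\delta_k(H_m)\ge0$ for all $k$.
\end{lemma}

\begin{proof}
As $H_m$ has total degree $4m$, we may assume that $0\le k\le2m$.
Expanding $H_m$ gives
\begin{equation}\label{eq:four-terms}
\delta_k(H_m)=\delta_k(P^m)+(\alpha+\beta)\delta_{k-1}(P^{m-1})
+\alpha\beta\,\delta_{k-2}(P^{m-2})+K\delta_k(S^2P^{m-2}),
\end{equation}
and the last term is nonnegative by Lemma~\ref{lem:positive}.

\medskip
\noindent\textbf{Case 1. $k=2j$.}
By~\eqref{eq:powers}, the first three terms of~\eqref{eq:four-terms}
add up to $u-(\alpha+\beta)v+\alpha\beta w$, where
\[
u=\binom mj^2>0,\qquad
v=\binom{m-1}{j-1}\binom{m-1}j,\qquad
w=\binom{m-2}{j-1}^2.
\]
Pascal's rule and the AM--GM inequality give $u\ge4v$.
Moreover, $uw=\bigl(\frac m{m-1}\bigr)^2v^2\ge v^2$.
Hence
\[
u\,\delta_k(H_m)\ge u^2-(\alpha+\beta)uv+\alpha\beta v^2
=(u-\alpha v)(u-\beta v)\ge0.
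\]

\medskip
\noindent\textbf{Case 2. $k=2j+1$.}
Put $p=j+1$, $q=m-j$, $h=\binom{m-1}j$ and $R=m^2/(pq)$.
Since $p,q\ge1$ and $p+q=m+1$, we have $R\le m$.
By~\eqref{eq:powers} and, again, Pascal's rule and the AM--GM inequality,
\[
\delta_k(P^m)=-Rh^2,\qquad
\delta_{k-1}(P^{m-1})=h^2,\qquad
\delta_{k-2}(P^{m-2})=-\binom{m-2}{j-1}\binom{m-2}j\ge-\frac{h^2}4.
\]
From $S^2=2WP+x^2(1+y^2)^2+y^2(1+x^2)^2$ we obtain
\begin{align*}
\delta_k(S^2P^{m-2})
&=2h^2-\binom{m-2}j\binom mj-\binom m{j+1}\binom{m-2}{j-1}\\
&=h^2\left(2-\frac m{m-1}\Bigl(\frac{q-1}q+\frac{p-1}p\Bigr)\right)
=h^2\,\frac{(m+1)R-2m}{m(m-1)}.
\end{align*}
Substituting into~\eqref{eq:four-terms} and discarding
$\beta(1-\alpha/4)h^2\ge0$, we find that
$\delta_k(H_m)\ge h^2L(R)$, where
\[
L(r)=\alpha-r+K\,\frac{(m+1)r-2m}{m(m-1)}.
\]
If $R\le\alpha$, then $L(R)\ge0$, since the term containing $K$ is
nonnegative.
Otherwise $\alpha<R\le m$.
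The function $L$ is affine, $L(\alpha)\ge0$ because $\alpha\ge2$, and
$L(m)=\alpha+K-m\ge0$.
So $L(R)\ge0$ in this case too.
\end{proof}

Together, the two lemmas give the criterion.

\begin{proposition}\label{prop:criterion}
Let $m\ge2$ and $2\ge c_1\ge c_2\ge\cdots\ge c_m\ge0$, and put
$K=\sum_{i<j}c_ic_j$.
If $c_1^2\ge2$ and $c_1^2+K\ge m$, then
\[
f(t)=\prod_{i=1}^m(1+c_it+t^2)
\]
is log-concave.
\end{proposition}

\begin{proof}
By~\eqref{eq:PSW}, we have $f(x)f(y)=\prod_{i=1}^m(P+c_iS+c_i^2W)$.
Expand this product, treating $P$, $S$ and $W$ as independent variables;
all its coefficients are nonnegative.
Let
\[
G=\prod_{r=3}^m(P+c_r^2W)=\sum_{\ell=0}^{m-2}g_\ell W^\ell P^{m-2-\ell},
\qquad g_\ell\ge0.
\]
The coefficient of $S^0$ in the expansion is $(P+c_1^2W)(P+c_2^2W)G$,
and that of $S^2$ is
\[
\sum_{i<j}c_ic_j\prod_{r\ne i,j}(P+c_r^2W).
\]
Since $c_3,\ldots,c_m$ are the $m-2$ smallest parameters, every product
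in this sum is coefficientwise at least $G$.
So the sum is coefficientwise at least $KG$.
Taking $\alpha=c_1^2$ and $\beta=c_2^2$ in Lemma~\ref{lem:offset},
we can therefore write
\[
f(x)f(y)=G\bigl((P+\alpha W)(P+\beta W)+KS^2\bigr)+E
=\sum_{\ell=0}^{m-2}g_\ell W^\ell H_{m-\ell}+E,
\]
where $E$ is a nonnegative combination of monomials in $P,S,W$
that are divisible by $S$.
As $\alpha+K\ge m\ge m-\ell\ge2$, Lemma~\ref{lem:offset} applies to each
$H_{m-\ell}$, and Lemma~\ref{lem:positive} applies to $E$.
Hence
\[
\Delta_k(f)=\sum_{\ell=0}^{m-2}g_\ell\,\delta_{k-\ell}(H_{m-\ell})
+\delta_k(E)\ge0
\]
for all $k$.
\end{proof}

\begin{remark}
The condition $c_1^2+K\ge m$ cannot be relaxed to $c_1^2+K\ge m-1$.
For $f(t)=(1+t)^2(1+t^2)^{m-1}$ we have $c_1^2+K=4$ and
$\Delta_1(f)=4-m$, which is negative for $m=5$.
\end{remark}

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:proof}

The criterion will settle the odd orders.
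To pass to the even orders, we use the known fact that the
transformation in~\eqref{eq:recurrence} preserves log-concavity.
It appears in Liu and Mao~\cite[Lemma~3.4]{LiuMao2026}, and calculations
of this kind go back to Kurtz~\cite{Kurtz1972}.

\begin{lemma}\label{lem:step}
If $b_0,\ldots,b_N$ is a positive log-concave sequence, then so is
\[
d_k=(k+1)b_{k+1}+(N-k)b_k,\qquad 0\le k\le N-1.
\]
\end{lemma}

\begin{proof}
Let $1\le k\le N-2$, $p=k+1$ and $q=N-k$.
The ratios $b_{i+1}/b_i$ are nonincreasing, so
$b_kb_{k+2}\le b_{k+1}^2$, $b_{k-1}b_{k+1}\le b_k^2$ and
$b_{k-1}b_{k+2}\le b_kb_{k+1}$.
Thus
\begin{align*}
d_{k-1}d_{k+1}
&=\bigl((p-1)b_k+(q+1)b_{k-1}\bigr)\bigl((p+1)b_{k+2}+(q-1)b_{k+1}\bigr)\\
&\le(p^2-1)b_{k+1}^2+(2pq+2)b_kb_{k+1}+(q^2-1)b_k^2\\
&=d_k^2-(b_{k+1}-b_k)^2\le d_k^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\noindent\textbf{Case 1. $1\le n\le10$.}
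There is nothing to check for $\Ahat_1(t)=1$ and $\Ahat_2(t)=1+t$.
The next table, obtained from~\eqref{eq:recurrence}, lists $a_{n,k}$ for
$k\le(n-1)/2$ and the successive ratios, rounded to one decimal place.
\[
\begin{array}{r|rrrrr|cccc}
n&a_{n,0}&a_{n,1}&a_{n,2}&a_{n,3}&a_{n,4}
 &\multicolumn{4}{c}{a_{n,k}/a_{n,k-1}}\\ \hline
3&2&2&&&&1.0&&&\\
4&5&7&&&&1.4&&&\\
5&16&26&36&&&1.6&1.4&&\\
6&61&117&182&&&1.9&1.6&&\\
7&272&594&1056&1196&&2.2&1.8&1.1&\\
8&1385&3407&6669&8699&&2.5&2.0&1.3&\\
9&7936&21682&46348&67054&76840&2.7&2.1&1.4&1.1\\
10&50521&151853&350240&556952&704834&3.0&2.3&1.6&1.3
\end{array}
\]
In each row the ratios decrease and are at least $1$.
By~\eqref{eq:symmetry}, the remaining ratios are their reciprocals in
reverse order, preceded by a ratio $1$ when $n$ is even.
So the whole sequence of ratios is nonincreasing, and $\Ahat_n(t)$ is
log-concave.

\medskip
\noindent\textbf{Case 2. $n\ge11$.}
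It suffices to prove that $\Ahat_n(t)$ and $\Ahat_{n+1}(t)$ are
log-concave for every odd $n=2M-1\ge11$.
Let $c_1,\ldots,c_M$ be as in Proposition~\ref{prop:factor}.
Lemma~\ref{lem:estimates} gives
\[
c_1^2>3,\qquad c_1^2+\sum_{i<j}c_ic_j>M,
\]
and the sum is unchanged when $c_M=0$ is omitted.
Hence Proposition~\ref{prop:criterion} applies both to
$c_1,\ldots,c_{M-1}$ and to $c_1,\ldots,c_M$.
It shows that $\Ahat_n(t)$ and $B_n(t)$ are log-concave.

Since $c_1,\ldots,c_{M-1}>0$, the numbers $a_{n,0},\ldots,a_{n,n-1}$ are
positive, and so are $b_{n,0},\ldots,b_{n,n+1}$.
By~\eqref{eq:recurrence} and Lemma~\ref{lem:step} with $N=n+1$,
the polynomial $\Ahat_{n+1}(t)$ is log-concave as well.
\end{proof}

\end{document}
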